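\documentclass[10pt]{article}
\usepackage{fullpage,amsmath,amssymb,hyperref}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Exa}[Thm]{Example}
\newtheorem{defi}[Thm]{Definition}

\begin{document}

\begin{center}\Large
{\bf Sharp Volume Bounds for Cycles in Loop Spaces}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent A real homology class of positive degree in the loop space of a compact simply connected Riemannian manifold has representatives of very small volume, provided that the loops may be long. Elliott showed that if the class is detected by an iterated integral of length $r$, then a representative made of loops of length at most $L$ has volume at least $cL^{-r}$, and he left open whether this is tight in general. We prove that the least such $r$ is the exact exponent, for every manifold and every class: the bound is attained up to an explicit power of $\log L$. It is attained up to a constant when the manifold has positive weights, in particular when it is formal. It is also attained up to a constant on every manifold if the volume ignores the motion of a loop along itself.
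\end{abstract}
\tableofcontents

\section{Introduction}

A chain in the based loop space $\Omega$ of a compact simply connected Riemannian manifold $X$ has two measures of size. Its \emph{suplength} is the greatest length of a loop occurring in it, and its \emph{volume} is taken with respect to the uniform distance between loops. For a non-zero class $\zeta\in H_k(\Omega;\R)$, $k\geq1$, put
\[ v_\zeta(L)=\inf\big\{\Vol(Z)~:~Z\textrm{ a real cycle representing }\zeta,\ \textrm{suplength}(Z)\leq L\big\}. \]
Our aim is to find the rate at which $v_\zeta$ decays.

Gromov determined how long the loops must be in order to carry the homology of a given degree (\cite{Gr1} ch.7, see also ref.\cite{BMW}). The trade-off between length and volume was studied by Elliott \cite{El1}. Let $r=r(\zeta)$ be the least length of a closed iterated integral, in the sense of Chen \cite{Chen}, that does not vanish on $\zeta$. Elliott's inequality reads
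\begin{equation} v_\zeta(L)\geq c\,L^{-r}.\label{elliott}\end{equation}
He showed that it is asymptotically tight for spheres, and left open whether it is so for a general $X$.

The question is a homological relative of Gromov's problem on the distortion of homotopy groups \cite{Gr2}, and there the bounds given by differential forms need not be attained. Berdnikov and Manin \cite{BM} found that they fail for the punctured manifold $\big((\mathbb{C}P^2)^{\#4}\times S^2\big)^\circ$, and Berdnikov, Guth and Manin \cite{BGM} proved that logarithmic losses in the degree of Lipschitz self-maps are unavoidable for all formal manifolds that are not scalable. For the class of the puncture in this example, Elliott \cite{El2} constructed cycles that miss Eq.\ref{elliott} by a factor $\log L$. To our knowledge, no construction for a general $X$ was available.

Our main result, thm.\ref{main}, has three parts. For \emph{every} $X$ and $\zeta$, and all large $L$,
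\begin{equation} c\,L^{-r}\leq v_\zeta(L)\leq C\,L^{-r}(\log L)^{(k-r)/2},\label{res1}\end{equation}
so iterated integrals always give the correct exponent. If $X$ has positive weights, a class that includes all formal manifolds and all homogeneous spaces, then
\begin{equation} v_\zeta(L)\asymp L^{-r}.\label{res2}\end{equation}
In particular real cycles need no logarithm in the example of ref.\cite{El2}. Finally, let $v^\perp_\zeta$ be defined with the volume that is invariant under reparameterization of the loops. Then for every $X$
\begin{equation} v^\perp_\zeta(L)\asymp L^{-r}.\label{res3}\end{equation}
We do not decide whether the logarithm in Eq.\ref{res1} is needed when $X$ has no positive weights.

As in Elliott's examples, the small volumes come from the power maps $\gamma\mapsto\gamma^m$, which cost length but no volume. The difficulty is that these maps do not respect concatenation, while a cycle is in general a sum of products whose boundaries must cancel. We overcome it in two ways. The first is to double the length repeatedly, in the spirit of refs.\cite{El2,BGM}, and to use that the error made at each step is quadratic. The second is to find a single cycle whose loops contain $r$ closed subloops, and to raise these to high powers. The existence of such a cycle turns out to be a question about bimodules over the chain algebra of $\Omega$.

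The material is arranged as follows. Sec.\ref{sec_vol} defines the volumes and recalls Chen's transport map and the lower bound. In sec.\ref{sec_pow} we interpolate the power maps. Sec.\ref{sec_gen} proves the upper bounds in Eq.\ref{res1} and Eq.\ref{res3}, with some elementary estimates deferred to the appendix, and sec.\ref{sec_pos} proves the one in Eq.\ref{res2}. The results are collected in sec.\ref{sec_sum}.

A word on conventions. All coefficients are real. The manifold $X$ may have a boundary, in which case our paths run in its interior. A path is a smooth map $[0,1]\to X$ that is constant near both ends, and a simplex of paths is a smooth map $\Delta^q\times[0,1]\to X$ that is independent of $t$ near $t=0,1$. We use normalized chains of such simplices, which compute the usual homology. Cross products are given by the shuffle map, which is associative and graded commutative. The base point is $x_0$, and constants may depend on $X$ and $\zeta$.

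\section{Volume and Iterated Integrals}\label{sec_vol}

\subsection{Two Volumes}

A tangent vector to $\Omega$ at $\gamma$ is a vector field $u$ along $\gamma$. We measure it in one of two ways,
\[ |u|_\infty=\sup_t|u(t)|,\qquad |u|_\perp=\sup_t\,\mathrm{dist}\big(u(t),\R\dot\gamma(t)\big). \]
For a $q$-simplex $\sigma$ and $x\in\Delta^q$, either of these pulls back to a seminorm $N_x$ on $\R^q$. Let $J(N_x)$ be the largest value on the standard basis of a $q$-form $\beta$ that satisfies $|\beta(\xi_1,\dots,\xi_q)|\leq\prod N_x(\xi_i)$. The volume of $\sigma$ is $\int J(N_x)\,dx$, and the volume of $\sum a_i\sigma_i$ is the sum of the volumes of the $\sigma_i$ with weights $|a_i|$. We write $\Vol$ and $\Vol_\perp$ for the two versions.

Up to a factor depending only on $q$, $\Vol$ is the Hausdorff measure of the uniform metric counted with multiplicity. Clearly $\Vol_\perp\leq\Vol$. The function $v_\zeta^\perp$ is defined like $v_\zeta$, with $\Vol_\perp$ in place of $\Vol$.

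Given forms $\alpha_1,\dots,\alpha_j$ of positive degree on $X$, the iterated integral $\int\alpha_1\cdots\alpha_j$ is a form on $\Omega$. Its value on $u_1,\dots,u_q$ is the integral over $0\leq t_1\leq\dots\leq t_j\leq1$ of a signed sum of products
\begin{equation} \prod_{i=1}^j\alpha_i\big(\dot\gamma(t_i),u_{\cdot}(t_i),\dots,u_{\cdot}(t_i)\big),\label{integrand}\end{equation}
in which each $u_a$ occurs exactly once. An iterated integral of length $\leq r$ is a linear combination of such forms with $j\leq r$. The following is Elliott's estimate \cite{El1}, which applies equally to $\Vol_\perp$.

\begin{Prop}\label{lower}
If $\beta$ is an iterated integral of length $\leq r$ and $Z$ is a chain of suplength at most $L$, $L\geq1$, then $|\langle\beta,Z\rangle|\leq C_\beta L^r\,\Vol_\perp(Z)$.
\end{Prop}
Proof: The product in Eq.\ref{integrand} does not change when a multiple of $\dot\gamma(t_i)$ is added to $u_a(t_i)$. It is therefore at most $C\prod_i|\dot\gamma(t_i)|\prod_a|u_a|_\perp$. Now integrate over the $t_i$ and over $Z$. $\square$

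\subsection{The Transport Map and the Depth of a Class}

Let $V$ be the reduced homology of $X$ with the degrees lowered by one, so that $V$ is finite dimensional and lies in degrees $\geq1$. Let $T$ be the tensor algebra on $V$ and $I=T_{>0}$. We use Chen's theorem (\cite{Chen} ch.3) in the following form. There are a differential $\partial$ on $T$ with $\partial V\subset I^2$ and an $I$-valued form $\omega$ on $X$ such that the transport
\[ \Theta=1+\int\omega+\int\omega\omega+\cdots \]
defines, by integration, a quasi-isomorphism $C_*(\Omega)\to(T,\partial)$ that takes concatenation to the product of $T$. The transport is insensitive to reparameterization. We identify $H_*(\Omega)$ with $H_*(T)$ through $\Theta$.

\begin{defi}
The \emph{depth} $\rho(\zeta)$ is the largest $\rho$ such that $\zeta$ is represented by a cycle in $I^\rho$.
\end{defi}
The corresponding filtration is the Adams filtration, see ref.\cite{Hain}. We have $1\leq\rho(\zeta)\leq k$.

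\begin{Lem}\label{detect}
If a class in $H^k(\Omega)$ vanishes on all classes of depth $>\rho$, then it is represented by a closed iterated integral of length $\leq\rho$. In particular $r(\zeta)\leq\rho(\zeta)$.
\end{Lem}
Proof: The class extends to a functional $\lambda$ on $T_k$ that vanishes on $I^{\rho+1}+\partial T$. The $j$-th term of $\Theta$ takes values in $I^j$, so $\lambda\circ\Theta$ has length $\leq\rho$. It is closed because it vanishes on boundaries. $\square$

From now on the task is to represent a class of depth $\rho$ by cycles of volume about $L^{-\rho}$.

\section{Interpolation of the Power Maps}\label{sec_pow}

Let $\Lambda$ be the space of closed paths with arbitrary base point, regarded as $1$-periodic maps $\R\to X$. For an integer $m\geq0$ put $(\psi^m\gamma)(t)=\gamma(mt)$. Then $\psi^m\psi^n=\psi^{mn}$, and $\psi^m$ multiplies lengths by $m$ without increasing the size of tangent vectors.

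\begin{Exa}
If $\sigma:S^k\to\Omega$ is a based map, then $\frac1m\psi^m\sigma$ is homologous to $\sigma$ and has volume $O(1/m)$. A product of $j$ such cycles has volume $O(m^{-j})$. This deals with $X=S^n$, for which $T$ has one generator and $\partial=0$.
\end{Exa}

For general chains we use that $\psi^m$ acts on homology by a polynomial in $m$, as is familiar for cocommutative Hopf algebras \cite{Pat}. Fix $K=k+3$, let $p_0,\dots,p_{K-1}$ be the Lagrange polynomials for the nodes $0,\dots,K-1$, and define the chain maps
\[ \Psi(a)=\sum_{j=0}^{K-1}p_j(a)\psi^j,\qquad P_i=\psi^{2^i}\Psi(2^{-i}),\qquad D_u=\sum_{j=0}^K(-1)^{K-j}\binom Kj\psi^{u+j}. \]
Then $P_0=\id$. Since $p_j(0)=0$ for $j\geq1$, \emph{the coefficients of $P_i$ are $O(2^{-i})$ on chains killed by $\psi^0$}.

\begin{Lem}\label{interp}
There are polynomials $q_0,\dots,q_{K-2}$ with $q_u(0)=0$ such that for all $i\geq0$
\[ P_{i+1}-P_i=\psi^{2^i}\sum_uq_u(2^{-i})D_u. \]
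\end{Lem}
Proof: Write $\psi^2\Psi(a/2)-\Psi(a)=\sum_jb_j(a)\psi^j$. For a polynomial $f$ of degree $<K$ we have $\sum_jb_j(a)f(j)=f(a)-f(a)=0$. Hence $\sum_jb_j(a)y^j=(y-1)^K\sum_uq_u(a)y^u$, and $y^u(y-1)^K$ corresponds to $D_u$. All $b_j$ vanish at $a=0$, so the $q_u$ do too. Now take $a=2^{-i}$. $\square$

Next we factor $D_u$, up to homotopy, through a highly connected complex. Let $\Lambda_K$ be the space of tuples $(\gamma_0,\dots,\gamma_K)$ of closed paths with a common base point. Let $e_j$ replace $\gamma_j$ by the constant path, and put
\[ \delta=(1-e_1)\cdots(1-e_K)\circ\mathrm{diag}:~C_*(\Lambda)\to C_*(\Lambda_K). \]
Fix a smooth non-decreasing function $b:[0,1]\to[0,1]$, equal to $0$ near $0$ and to $1$ near $1$, with $b'>0$ wherever $0<b<1$. Let $\nu_u:\Lambda_K\to\Lambda$ concatenate $(\psi^u\gamma_0)\circ b,\gamma_1\circ b,\dots,\gamma_K\circ b$ in equal times.

Expanding the product shows that $\nu_u\delta$ is a sum over the subsets $J\subset\{1,\dots,K\}$, with signs $(-1)^{K-|J|}$, of maps $\gamma\mapsto\gamma\circ\phi$. Here $\phi$ is smooth and rises from $0$ to $u+|J|$. Each of these maps is joined to $\psi^{u+|J|}$ by the \emph{sliding homotopy}
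\begin{equation} \gamma\mapsto\gamma\circ\phi_s,\qquad\phi_s(t)=(1-s)\phi(t)+s(u+|J|)t.\label{slide}\end{equation}
Note that $\phi_s'$ vanishes only where $\phi_s$ is an integer. If $R_u$ is the signed sum of the prisms of these homotopies, then $D_u=\nu_u\delta+\partial R_u+R_u\partial$. Lem.\ref{interp} now gives

\begin{Cor}\label{cor_S}
Suppose that $\delta=\partial G+G\partial$ on some complex. Then
\begin{equation} S_i=\psi^{2^i}\sum_uq_u(2^{-i})\,(R_u+\nu_uG)\label{def_S}\end{equation}
satisfies $\partial S_i+S_i\partial=P_{i+1}-P_i$ there, and its coefficients $q_u(2^{-i})$ are $O(2^{-i})$.
\end{Cor}
All the maps and homotopies of this section keep the base point of a closed path fixed.

\section{Cycles for an Arbitrary Manifold}\label{sec_gen}

We treat the two volumes together. Put $\kappa=1$ when working with $|\cdot|_\infty$ and $\kappa=0$ when working with $|\cdot|_\perp$.

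\subsection{Bounded Chains}

To make concatenation associative we give each loop a duration $\tau\in(0,\infty)$. The product of $(\gamma,\tau)$ and $(\gamma',\tau')$ runs through the two loops in times proportional to $\tau$ and $\tau'$, and has duration $\tau+\tau'$. Consider the smooth simplices $(\sigma,\tau)$ in $\Omega\times(0,\infty)$ for which $\sigma$ is the constant loop at every vertex. As $\Omega$ is connected, their chains compute $H_*(\Omega)$. In this chain algebra let $A$ be the kernel of the endomorphism that makes all loops constant. Then $A_0=0$ and $\Theta:A\to I$ is a multiplicative quasi-isomorphism. By the lifting lemma for free chain algebras \cite{AH}, there is a multiplicative chain map
\[ f:I\to A \]
such that $\Theta f$ induces the identity in homology.

Let $A^1\subset A$ consist of the chains of positive degree with $\tau\equiv1$, and let $\pi:A\to A^1$ set $\tau=1$. The identity is joined to $\pi$ by the homotopy $\tau\mapsto(1-s)\tau+s$.

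On $A^1$ we have $\psi^0=0$. Moreover, the Alexander--Whitney map sends $\delta(A^1)$ into $(\R\oplus A^1)\otimes(A^1)^{\otimes K}$, which vanishes in degrees $<K$. Hence cor.\ref{cor_S} applies to $A^1$ in degrees $<K$, with $G$ the natural homotopy of the Eilenberg--Zilber theorem \cite{EM} for $\Omega^{K+1}$.

For $\ell\geq1$, call a simplex $(\sigma,\tau)$ \emph{$(\Gamma,\ell)$-bounded} if, for all unit vectors $\xi$ tangent to $\Delta^q$,
\[ |\partial_t\sigma|\leq\Gamma\ell,\qquad|\partial_\xi\sigma|\leq\Gamma,\qquad\Gamma^{-1}\leq\tau\leq\Gamma,\qquad|\partial_\xi\tau|\leq\Gamma\ell^{-\kappa}. \]
The second condition refers to the chosen seminorm. For a family of chains we write $c=O(\ell;\lambda)$ if $c$ is a combination of $(\Gamma,\ell)$-bounded simplices whose coefficients have absolute sum at most $\Gamma\lambda$, with one $\Gamma$ for the whole family. The chain $\pi c$ then has suplength $O(\ell)$ and volume $O(\lambda)$.

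\begin{Lem}\label{est}
The following hold in any bounded range of degrees.
\begin{enumerate}
\item[(a)] If $c=O(\ell;\lambda)$ and $c'=O(\ell;\lambda')$, then $cc'=O(\ell;\lambda\lambda')$.
\item[(b)] The map $\pi$, and the map $\nu_uG\delta$ on $A^1$, preserve $O(\ell;\lambda)$. On $A^1$, the map $\psi^m$ takes $O(\ell;\lambda)$ to $O(m\ell;\lambda)$, uniformly in $m\geq1$.
\item[(c)] Let $h$ be the homotopy from $\id$ to $\pi$, or a sliding homotopy on $A^1$. Let $\eta$ be an affine simplex in $[0,1]$ of diameter $O(\ell^{-\kappa})$. Then $c\mapsto h_*(\eta\times c)$ preserves $O(\ell;\lambda)$.
\end{enumerate}
\end{Lem}
The verification is in the appendix. Here $G\delta$ is the null-homotopy of $\delta$ that enters Eq.\ref{def_S}.

\subsection{Towers}

A \emph{tower} of degree $q$ in a chain complex is a sequence $\mathbf x=(x_i,y_i)_{i\geq0}$ with $\deg x_i=q$ and $\deg y_i=q+1$. We call $x_0$ its \emph{foot}. The differential and the product (or cross product) of towers are
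\[ d\mathbf x=\big(\partial x_i,~x_{i+1}-x_i-\partial y_i\big),\qquad\mathbf x\mathbf x'=\big(x_ix'_i,~y_ix'_{i+1}+(-1)^qx_iy'_i\big). \]
These are the usual formulas for cochains on a subdivided half line. Thus towers in $A$ form a differential algebra, and taking the foot is a homomorphism. In a closed tower all the $x_i$ are homologous cycles. A tower in $A$ has \emph{size} $\lambda_i$ if $x_i,y_i=O(2^i;\lambda_i)$. By lem.\ref{est}(a), sizes multiply.

Prisms have to be subdivided as one goes up a tower. Let $\iota=(\iota_i,\iota'_i)$ be the following tower of chains in $[0,1]$. The chain $\iota_i$ is the interval cut into $2^{\kappa i}$ equal pieces. If $\kappa=1$, then $\iota'_i$ is the sum of the affine triangles $[a,\frac{a+b}2,b]$ over these pieces $[a,b]$, and if $\kappa=0$ then $\iota_i'=0$. Thus $d\iota=([1]-[0],0)$. We define the prism of a homotopy $h$ on towers to be $h_*(\iota\times\mathbf x)$. For the homotopies in lem.\ref{est}(c), it multiplies sizes by $2^{\kappa i}$.

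With these prisms, and with $G$ acting as $(x,y)\mapsto(Gx,-Gy)$, Eq.\ref{def_S} defines operators $S_l$ on towers in $A^1$. They satisfy $dS_l+S_ld=P_{l+1}-P_l$ in degrees $\leq k$. On feet they act by the original operators $S_l$.

\begin{Prop}\label{fill}
Let $\mathbf z$ be a closed tower in $A$ of degree $<k$ and size $(i+1)^e4^{-i}$, where $e\geq0$. Suppose that its foot is $\partial c$. Then $\mathbf z=d\mathbf x$ for a tower $\mathbf x$ with foot $c$ and size $(i+1)^{\kappa(e+1)}2^{-i}$. If $\mathbf z=0$, the size can be taken to be $2^{-i}$.
\end{Prop}
Proof: Assume first that $\mathbf z=(z_j,w_j)$ and $c$ lie in $A^1$. Write $S_l\mathbf z=(s_{l,j},s'_{l,j})_{j\geq0}$. As $\mathbf z$ is closed,
\[ \partial w_j=z_{j+1}-z_j,\qquad\partial s_{l,j}=(P_{l+1}-P_l)z_j,\qquad s_{l,j+1}-s_{l,j}-\partial s'_{l,j}=(P_{l+1}-P_l)w_j. \]
Define
\[ x_i=P_ic+\sum_{j<i}\big(P_{i-1-j}w_j-s_{i-1-j,j}\big),\qquad y_i=S_ic-\sum_{j<i}s'_{i-1-j,j}. \]
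Then $x_0=c$, and the boundary of $x_i$ telescopes,
\[ \partial x_i=P_iz_0+\sum_{j<i}\big(P_{i-1-j}z_{j+1}-P_{i-j}z_j\big)=z_i. \]
Using $S_iz_0=s_{i,0}$ we also get
\[ \partial y_i=(P_{i+1}-P_i)c+\sum_{j<i}(P_{i-j}-P_{i-1-j})w_j-\sum_{j\leq i}s_{i-j,j}+\sum_{j<i}s_{i-1-j,j}=x_{i+1}-x_i-w_i. \]
So $d\mathbf x=\mathbf z$.

By lem.\ref{est}, the terms containing $c$ are $O(2^i;2^{-i})$. The terms with index $j$ are $O(2^i;\lambda_{ij})$, uniformly in $i$ and $j$, where
\[ \lambda_{ij}=2^{-(i-j)}\cdot2^{\kappa j}\cdot(j+1)^e4^{-j}=2^{-i}(j+1)^e2^{(\kappa-1)j}. \]
The sum over $j<i$ is $O(2^{-i})$ if $\kappa=0$, and $O((i+1)^{e+1}2^{-i})$ if $\kappa=1$.

In the general case let $H$ be the prism from $\id$ to $\pi$. Then $\mathbf z=\pi\mathbf z-dH\mathbf z$, and $H\mathbf z$ has size $(i+1)^e2^{(\kappa-2)i}$, which is small enough. Let $c'$ be the sum of $c$ and the foot of $H\mathbf z$, so that $\partial c'=\pi z_0$. Apply the first case to $\pi\mathbf z$ and $\pi c'$, and subtract $H\mathbf z$ from the result. This gives a primitive of $\mathbf z$ whose foot differs from $c$ by $\pi c'-c'$. The difference is a cycle killed by $\pi$, hence equal to some $\partial b$. We remove it by subtracting $d$ of the tower whose only non-zero entry is the foot $b$. $\square$

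\begin{Prop}\label{upper_gen}
Let $\zeta\in H_k(\Omega)$ have depth $\rho$. For large $L$,
\[ v_\zeta(L)\leq CL^{-\rho}(\log L)^{(k-\rho)/2},\qquad v^\perp_\zeta(L)\leq CL^{-\rho}. \]
\end{Prop}
Proof: We lift $f$ to a multiplicative chain map $\mathbf f$ with values in towers, defined on the subalgebra generated by $V_{\leq k}$. We require that a generator of degree $q$ goes to a tower of size $(i+1)^{\kappa(q-1)/2}2^{-i}$. A word of degree $q$ with $n$ letters then goes to a tower of size
\begin{equation} (i+1)^{\kappa(q-n)/2}\,2^{-ni}.\label{word}\end{equation}

Let $v$ be a basis element of $V_q$, and suppose that the generators of lower degree have been dealt with. The tower $\mathbf f(\partial v)$ is closed and has foot $\partial f(v)$. If $q\leq2$ it is zero. Otherwise it has size $(i+1)^{\kappa(q-3)/2}4^{-i}$ by Eq.\ref{word}, because $\partial v\in I^2$. In both cases prop.\ref{fill} supplies $\mathbf f(v)$.

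Now let $z\in I^\rho$ represent $\zeta$, and write $\mathbf f(z)=(x_i,y_i)$. Every $\pi x_i$ represents $\zeta$. By Eq.\ref{word} it has suplength $O(2^i)$ and volume $O\big((i+1)^{\kappa(k-\rho)/2}2^{-\rho i}\big)$. Take $2^i$ to be comparable to a small multiple of $L$. $\square$

\section{Cycles for Manifolds with Positive Weights}\label{sec_pos}

The logarithms of the last section come from sliding long loops along themselves. Here we avoid such slides altogether.

\begin{defi}
$X$ has \emph{positive weights} if the generators of $T$ can be chosen so that $V=\bigoplus_{w\geq1}V^{(w)}$, as a graded vector space, and $\partial$ preserves the total weight.
\end{defi}
Positive weights on the Sullivan model \cite{BMSS} give such a grading by homotopy transfer. If $X$ is formal, then $\partial$ can be taken to be quadratic and one may give $V_q$ the weight $q+1$. So compact K\"ahler manifolds have positive weights \cite{DGMS}, and so do homogeneous spaces \cite{BMSS}. A change of generators does not affect $I$ or the depth.

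\subsection{The Bimodule of Closed Paths}

Let $\cP$ be the space of all paths in $X$. The spaces $\cP$, $\Lambda$ and $\Lambda_K$ lie over $X\times X$ through their end points. If each of $Y_1,\dots,Y_N$ is one of these, let $[Y_1,\dots,Y_N]$ be the space of tuples
\[ (g_0,y_1,g_1,\dots,y_N,g_N),\qquad g_n\in\cP,\quad y_n\in Y_n, \]
that begin and end at $x_0$ and in which consecutive end points match. Thanks to the connecting paths $g_n$, this is a homotopy fibre product. We denote its chains by $C[Y_1,\dots,Y_N]$.

We use the standard equivalence between homotopy local systems of complexes on $X\times X$ and dg bimodules over $C_*(\Omega)$, hence over $T$ (see ref.\cite{Hol}, and ref.\cite{LM} for its compatibility with tensor products). A space $Y$ over $X\times X$ gives the bimodule $\langle Y\rangle$ of chains on its homotopy fibre. We have $\langle\cP\rangle\simeq T$ and, naturally in the $Y_n$,
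\begin{equation} C[Y_1,\dots,Y_N]\simeq\langle Y_1\rangle\otimes^{\mathbb L}_T\cdots\otimes^{\mathbb L}_T\langle Y_N\rangle.\label{morita}\end{equation}

Let $B$ be the summand of $\langle\Lambda\rangle$ cut out by the idempotent $1-\psi^0$, and let $\mu:B\to T$ be induced by $\Lambda\subset\cP$. The homology of $B$ is $H_*(\Omega)\otimes\tilde H_*(\Omega)$. So we may take $B$ to be a semi-free bimodule in degrees $\geq1$ and $\mu$ to be a strict map. After adding contractible summands to $B$, we may also assume that $\mu$ is onto in degrees $\geq2$. Form the cylinder and the cone
\[ M=T\oplus B\oplus sB,\qquad\partial(sb)=b-\mu(b)-s\partial b,\qquad Q=M/B. \]
The projection $\epsilon:M\to T$, equal to $\mu$ on $B$ and to $0$ on $sB$, is a homotopy equivalence of bimodules.

All tensor products below are over $T$. The bimodules $M$ and $Q$ are semi-free on either side, so these products compute the derived ones. Let $F^nM^{\otimes N}$ be the subcomplex spanned by the tensors with at least $n$ factors in $B$. Note that $M^{\otimes N}/F^1=Q^{\otimes N}$. The next proposition holds for every $X$.

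\begin{Prop}\label{subloops}
If $\zeta$ lies in the image of $H_k(F^nM^{\otimes N})\to H_k(T)$ for some $N$, then $v_\zeta(L)\leq CL^{-n}$ for large $L$.
\end{Prop}
Proof: By an \emph{operation} we mean a linear combination of maps and of prisms of homotopies between the spaces $\cP,\Lambda,\Lambda_K$, all over $X\times X$. An operation can be applied to any one entry of $C[Y_1,\dots,Y_N]$, and operations on different entries commute in the graded sense. We may therefore insert into an entry the image of an idempotent, a cone or a cylinder, by passing to the corresponding summand or total complex.

Let $\bar\Lambda$ be the image of $1-\psi^0$, and $\bar\Lambda_K$ the image of $(1-e_1)\cdots(1-e_K)$. Let $B'=\bar\Lambda\oplus s^{-1}\bar\Lambda_K$ be the homotopy fibre of $\delta:\bar\Lambda\to\bar\Lambda_K$, with projection $\pr:B'\to\bar\Lambda$. Let $M'=\cP\oplus B'\oplus sB'$ be the cylinder of $B'\to\bar\Lambda\to\cP$. Filter $C[M',\dots,M']$ by the number of entries in $B'$.

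If we had used $\bar\Lambda$ in place of $B'$, the $n$-th stage of this filtration would be quasi-isomorphic to $F^nM^{\otimes N}$, compatibly with the maps to $T$. Indeed, the two complexes are obtained by the same finite totalization from two $N$-cubes that are equivalent by Eq.\ref{morita}. The homology of $\langle\bar\Lambda_K\rangle$ lies in degrees $\geq K=k+3$, so passing to $B'$ does not change the homology in degree $k$. Hence there is a cycle
\[ c\in F^nC[M',\dots,M'] \]
whose projection to $C[\cP,\dots,\cP]$ represents $\zeta$ after concatenation. We fix $c$ once and for all.

The map $\delta\circ\pr$ has a tautological null-homotopy $G$, given by the second summand of $B'$. So cor.\ref{cor_S} gives operations $S_l:B'\to\cP$ with $\partial S_l+S_l\partial=(P_{l+1}-P_l)\pr$. Define chain maps $\Phi_i:M'\to\cP$ by
\[ \Phi_i|_{\cP}=\id,\qquad\Phi_i|_{B'}=P_i\,\pr,\qquad\Phi_i(sb)=\sum_{l<i}S_lb. \]
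Let $Z_i$ be the cycle in $\Omega$ obtained from $c$ by applying $\Phi_i$ to every entry and concatenating. For every $i$, applying $\Phi_i$ to all entries is a left inverse of the quasi-isomorphism $C[\cP,\dots,\cP]\to C[M',\dots,M']$, and $\Phi_0$ is the projection. Hence every $Z_i$ represents $\zeta$.

On $B'$ and on $sB'$, the map $\Phi_i$ is a combination of terms $\psi^m\circ o$, where $m=O(2^i)$ and $o$ belongs to a finite list of operations independent of $i$. The coefficients have absolute sum $O(2^{-i})$ on $B'$ and $O(1)$ on $sB'$. Applying operations from the list to the entries of $c$ produces only finitely many smooth simplices. The maps $\psi^m$ do not increase $|\cdot|_\infty$, so all simplices of $Z_i$ have bounded volume and suplength $O(2^i)$. Each component of $c$ has at least $n$ entries in $B'$, and therefore $\Vol(Z_i)=O(2^{-ni})$. $\square$

\subsection{Using the Weights}

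Assume now that $X$ has positive weights. Let $E$ be the derivation of $T$ that multiplies an element by its weight. It commutes with $\partial$. Let $W$ be the largest weight in $V$.

\begin{Lem}\label{theta}
There is a derivation $\theta:T\to Q$ of degree $1$ with $\partial\theta+\theta\partial=E$.
\end{Lem}
Proof: Derivations are bimodule maps from the kernel of the multiplication $T\otimes_\R T\to T$, and this kernel is semi-free. So $E$ defines a class $[E]:T\to T[1]$ in the derived category of bimodules.

We pass to local systems. If $\Delta:X\to X\times X$ is the diagonal, then $T=\Delta_!\R$ and $\langle\Lambda\rangle=\Delta_!\Delta^*T$, and the inclusion $\Lambda\subset\cP$ induces the counit of the adjunction between $\Delta_!$ and $\Delta^*$. Thus $[E]$ is the composite of the counit with $\Delta_!$ of a map $\R\to\Delta^*T[1]$. The idempotent $\psi^0$ splits $\Delta^*T$ into $\R$ and a reduced part. The component $\R\to\R[1]$ lies in $H^1(X;\R)=0$. Hence $[E]$ factors through $\mu$, and its image in $\mathrm{Ext}^1(T,Q)$ is zero.

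It follows that $E:T\to Q$ is homotopic, as a derivation, to the inner derivation of an element of $Q_0=\R\cdot1$. Such an inner derivation is zero. $\square$

Let $\cR=T\oplus sI$ be the cone of the inclusion $I\to T$. It is a semi-free resolution of the left $T$-module $\R$, with generating space $\R\oplus sV$.

\begin{Lem}\label{fade}
There is a chain map of left $T$-modules $\cR\to Q^{\otimes W}$ that sends $1$ to $1$.
\end{Lem}
Proof: Let $\cR_w\subset\cR$ be the submodule spanned by the generators of weight $\leq w$, so that $\cR_0=T$ and $\cR_W=\cR$. Since the weights are positive and $\partial V\subset I^2$, the boundary of a generator of weight $w\geq1$ lies in $\cR_{w-1}$.

Let $\hat E$ multiply the elements of $\cR$ by their total weight. Define $\hat\theta:\cR\to Q\otimes\cR$ by $\hat\theta(ax)=\theta(a)\otimes x$, for $a\in T$ and a generator $x$. Both $1\otimes\hat E$ and $\partial\hat\theta+\hat\theta\partial$ are chain maps $D:\cR\to Q\otimes\cR$ that satisfy $D(am)=E(a)\otimes m+aD(m)$. Their difference $g$ is therefore a $T$-linear chain map. On a generator $x$ of weight $w$,
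\[ g(x)=w\,(1\otimes x)-\hat\theta(\partial x). \]
Consequently, for $1\leq w\leq W$, the map $g_w(m)=1\otimes m-g(m)/w$ takes $\cR_w$ into $Q\otimes\cR_{w-1}$ and sends $1$ to $1$. The required map is the composite
\[ \cR_W\xrightarrow{\,g_W\,}Q\otimes\cR_{W-1}\xrightarrow{\,\id\otimes g_{W-1}\,}Q^{\otimes2}\otimes\cR_{W-2}\longrightarrow\cdots\longrightarrow Q^{\otimes W}\otimes\cR_0.\qquad\square \]

\begin{Lem}\label{raise}
Let $c\in M^{\otimes N}$ have positive degree, and suppose that $\partial c\in F^2$. Then $c\otimes1\in M^{\otimes(N+W)}$ is the sum of a boundary and an element of $F^1$.
\end{Lem}
Proof: The two maps $M\to M\otimes M$ given by $x\otimes1$ and $1\otimes x$ agree on $T$. The bimodule $M/T$ is contractible, so they are homotopic as bimodule maps. Now shift the factors of $M^{\otimes N}$ to the right, one factor and one place at a time. This gives a homotopy $h$ between the two maps $M^{\otimes N}\to M^{\otimes N}\otimes M^{\otimes N}$ given by $x\otimes1$ and $1\otimes x$. Each term of $h$ alters a single factor, so $h(F^2)\subset F^1$.

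Let $\bar c\in Q^{\otimes N}$ be the image of $c$, which is a cycle. Since $h\partial c\in F^1$, the cycles $\bar c\otimes1$ and $1\otimes\bar c$ are homologous in $Q^{\otimes N}\otimes Q^{\otimes N}$. The projection $Q^{\otimes N}\to\R$ onto degree zero is a chain map of left modules, and it kills $\bar c$. Applying it to the second factor shows that $\bar c\otimes1$ is a boundary in $Q^{\otimes N}\otimes\R$. It is then a boundary in the quasi-isomorphic complex $Q^{\otimes N}\otimes\cR$. By lem.\ref{fade} it is a boundary in $Q^{\otimes(N+W)}=M^{\otimes(N+W)}/F^1$. $\square$

\begin{Prop}\label{upper_pos}
If $X$ has positive weights and $\zeta$ has depth $\rho$, then $v_\zeta(L)\leq CL^{-\rho}$ for large $L$.
\end{Prop}
Proof: For $w\geq1$ let $\cT_w$ be the direct limit of the $M^{\otimes\Sigma}$ over the finite subsets $\Sigma$ of the interval $(0,w)$. The factors are ordered as the points of $\Sigma$, and the transition maps insert factors $1$. Translating the second interval by $w$ and taking tensor products gives an associative multiplication $\cT_w\times\cT_{w'}\to\cT_{w+w'}$ with $F^aF^b\subset F^{a+b}$. The maps $\epsilon:\cT_w\to T$ are multiplicative surjective quasi-isomorphisms.

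We construct a multiplicative chain map $t:I\to\bigoplus_w\cT_w$ such that
\[ \epsilon t=\id,\qquad t(V^{(w)})\subset F^1\cT_w. \]
Let $v$ be a basis element of weight $w$, and suppose that $t$ is defined on the generators of lower degree. Then $t(\partial v)$ is a cycle in $F^2\cT_w$ that lies over $\partial v$. Since the kernel of $\epsilon$ is acyclic, there is $c\in\cT_w$ with $\partial c=t(\partial v)$ and $\epsilon(c)=v$.

The element $c$ involves only finitely many points of $(0,w)$, so there is room for $W$ further points to their right. By lem.\ref{raise} there is $b\in\cT_w$ with $c-\partial b\in F^1$. The degree of $b$ is at least $2$, and $\mu$ is onto in such degrees. After changing $b$ by an element of $F^1$, we may therefore assume that $\epsilon(b)=0$. Put $t(v)=c-\partial b$.

Let $z\in I^\rho$ represent $\zeta$. Each weight component of $z$ is a cycle in $I^\rho$, and $t$ lifts it to a cycle in $F^\rho M^{\otimes N}$ for some $N$. Apply prop.\ref{subloops} to each component and add the resulting cycles. $\square$

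\section{Summary and Applications}\label{sec_sum}

We can now put the bounds together.

\begin{Thm}\label{main}
Let $X$ be a compact simply connected Riemannian manifold, and let $0\neq\zeta\in H_k(\Omega;\R)$ with $k\geq1$. The least length $r$ of a closed iterated integral that detects $\zeta$ is equal to the depth of $\zeta$. There are constants $c,C>0$ such that for all large $L$
\begin{enumerate}
\item[(i)] $cL^{-r}\leq v_\zeta(L)\leq CL^{-r}(\log L)^{(k-r)/2}$;
\item[(ii)] $cL^{-r}\leq v_\zeta(L)\leq CL^{-r}$, if $X$ has positive weights;
\item[(iii)] $cL^{-r}\leq v^\perp_\zeta(L)\leq CL^{-r}$.
\end{enumerate}
\end{Thm}
Proof: Prop.\ref{lower} gives the three lower bounds. Together with prop.\ref{upper_gen} it gives $cL^{-r}\leq v^\perp_\zeta(L)\leq CL^{-\rho}$, so $\rho\leq r$. Lem.\ref{detect} gives $r\leq\rho$. The upper bounds are now those of prop.\ref{upper_gen} and prop.\ref{upper_pos}. $\square$

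In particular $-\log v_\zeta(L)/\log L$ always converges to an integer, which can be computed from $(T,\partial)$ by linear algebra. Dually, one may ask as in ref.\cite{El2} how large a cohomology class can be on cycles of a given size.

\begin{Cor}
Let $0\neq\beta\in H^k(\Omega;\R)$, $k\geq1$, and let $r$ be the least length of a closed iterated integral representing it. The supremum of $|\langle\beta,Z\rangle|$ over real cycles of suplength $\leq L$ and volume $\leq L^k$ lies between $cL^{k+r}(\log L)^{-(k-r)/2}$ and $CL^{k+r}$. It is comparable to $L^{k+r}$ if $X$ has positive weights, or if $\Vol_\perp$ is used.
\end{Cor}
Proof: The upper bound is prop.\ref{lower}. By lem.\ref{detect}, $\beta$ is non-zero on some class of depth $\geq r$, and by thm.\ref{main} this depth is exactly $r$. Rescale the cycles given by the theorem so that their volume is $L^k$. $\square$

\begin{Exa}
Let $X$ be $(\mathbb{C}P^2)^{\#4}\times S^2$ with an open ball removed, and let $\zeta\in H_4(\Omega)$ come from the boundary sphere. This $X$ is formal, and $V$ lies in degrees $1$ and $3$. So $\zeta$ is represented in $I^2$, with quadratic part dual to the intersection pairing, while all boundaries of degree $4$ lie in $I^3$. The depth is therefore $2$.

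By thm.\ref{main}(ii) there are real cycles of suplength $L$ and volume at most $L^4$ that represent $cL^6\zeta$, and the order $L^6$ is optimal. The order obtained in ref.\cite{El2} is $L^6/\log L$. In contrast, $L$-Lipschitz maps $S^5\to X$ reach only $o(L^6)$ times the boundary class \cite{BM}.
\end{Exa}

Two questions remain. The first is whether the logarithm in thm.\ref{main}(i) can really occur. By (ii) and (iii), this could happen only for a manifold without positive weights, and only because of the cost of reparameterizing loops. The second concerns integral cycles. Our constructions use real coefficients throughout, and we have not determined how much volume is needed before the same rates are reached with integer coefficients.

\appendix
\section{Proof of Lem.\ref{est}}

In a bounded range of degrees, each operation in the lemma turns a simplex, or a pair of simplices, into a bounded number of simplices with bounded coefficients. Composing a bounded simplex with a simplicial operator changes $\Gamma$ by a bounded factor. So it suffices to check that the resulting simplices are bounded.

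(a) On the first part of the time interval, the product of $(\sigma,\tau)$ and $(\sigma',\tau')$ is
\[ (x,t)\mapsto\sigma\Big(x,\,t\,\frac{\tau(x)+\tau'(x)}{\tau(x)}\Big), \]
and the second part is similar. The speed is $O(\ell)$. The derivative along $\xi$ is $\partial_\xi\sigma$ plus the velocity times a factor $O(\ell^{-\kappa})$. The extra term is $O(1)$ if $\kappa=1$, and it is not seen by $|\cdot|_\perp$. The duration $\tau+\tau'$ clearly satisfies the required bounds.

(b) The claim about $\pi$ is clear. The map $\psi^m$ multiplies speeds by $m$ and preserves both seminorms. By naturality, the Eilenberg--Zilber homotopy sends $(\sigma_0,\dots,\sigma_K)$ to a fixed combination of simplices $(\sigma_0\alpha_0,\dots,\sigma_K\alpha_K)$, where the $\alpha_j$ are simplicial operators. Finally, $\nu_u$ concatenates in fixed times after a fixed reparameterization. Where the derivative of this reparameterization is positive, the line $\R\dot\gamma$ is unchanged. Where it vanishes, the loop is at $x_0$ for all parameter values, so its variation is zero.

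(c) The homotopy from $\id$ to $\pi$ does not change the loops. The new duration is $(1-s)\tau+s$, where $s$ and $\tau$ both have derivatives $O(\ell^{-\kappa})$ on the new simplices.

A sliding homotopy gives the loops $\sigma(x,\phi_s(t))$, with $\phi_s$ as in Eq.\ref{slide}. Their speed is $O(\ell)$. Their derivative along a unit vector is a sum of two terms: a derivative of $\sigma$ in $x$, and $\partial_t\sigma$ times a factor $O(\ell^{-\kappa})$. If $\kappa=1$, both terms are $O(1)$. Now let $\kappa=0$. Where $\phi'_s>0$, the second term is parallel to the new velocity, and the first is at bounded distance from the line spanned by it. Where $\phi_s'=0$, the value $\phi_s(t)$ is an integer and both terms vanish. $\square$

\begin{thebibliography}{99}
\bibitem{AH} J.~F.~Adams and P.~J.~Hilton, \emph{On the chain algebra of a loop space}, Comment. Math. Helv. {\bf 30} (1956) 305--330.
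\bibitem{BGM} A.~Berdnikov, L.~Guth and F.~Manin, \emph{Degrees of maps and multiscale geometry}, Forum Math. Pi {\bf 12} (2024), arXiv:2207.12347.
\bibitem{BM} A.~Berdnikov and F.~Manin, \emph{Scalable spaces}, Invent. Math. {\bf 229} (2022), arXiv:1912.00590.
\bibitem{BMW} J.~Block, F.~Manin and S.~Weinberger, \emph{Persistent homology of function spaces}, arXiv:2505.16907.
\bibitem{BMSS} R.~Body, M.~Mimura, H.~Shiga and D.~Sullivan, \emph{$p$-universal spaces and rational homotopy types}, Comment. Math. Helv. {\bf 73} (1998) 427--442.
\bibitem{Chen} K.-T.~Chen, \emph{Iterated path integrals}, Bull. Amer. Math. Soc. {\bf 83} (1977) 831--879.
\bibitem{DGMS} P.~Deligne, P.~Griffiths, J.~Morgan and D.~Sullivan, \emph{Real homotopy theory of K\"ahler manifolds}, Invent. Math. {\bf 29} (1975) 245--274.
\bibitem{EM} S.~Eilenberg and S.~Mac Lane, \emph{On the groups $H(\Pi,n)$, II}, Ann. of Math. {\bf 60} (1954) 49--139.
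\bibitem{El1} R.~Elliott, \emph{Iterated integrals in quantitative topology}, arXiv:2012.08937.
\bibitem{El2} R.~Elliott, \emph{Efficient cycles in loop space}, arXiv:2012.00484.
\bibitem{Gr1} M.~Gromov, \emph{Metric Structures for Riemannian and Non-Riemannian Spaces}, Birkh\"auser, 1999.
\bibitem{Gr2} M.~Gromov, \emph{Quantitative homotopy theory}, in Prospects in Mathematics, Amer. Math. Soc., 1999, 45--49.
\bibitem{Hain} R.~Hain, \emph{Mapping class groups of simply connected K\"ahler manifolds}, arXiv:2304.01410.
\bibitem{Hol} J.~Holstein, \emph{Morita cohomology}, Math. Proc. Cambridge Philos. Soc. {\bf 158} (2015) 1--26.
\bibitem{LM} J.~Lind and C.~Malkiewich, \emph{The Morita equivalence between parametrized spectra and module spectra}, Contemp. Math. {\bf 707} (2018) 45--66.
\bibitem{Pat} F.~Patras, \emph{La d\'ecomposition en poids des alg\`ebres de Hopf}, Ann. Inst. Fourier {\bf 43} (1993) 1067--1087.
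\end{thebibliography}

\end{document}
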